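\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[letterpaper, hmargin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[$E$-polynomials without stratification]{$E$-polynomials of singular character varieties without stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

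\begin{abstract}
Baraglia and Hekmati showed that the $E$-polynomial of a $GL_n(\C)$ or $SL_n(\C)$-character variety can be found by counting reductive representations over finite fields. They carried out the count for closed surfaces in rank $2$ and for closed oriented surfaces in rank $3$. We give short proofs of the counting theorem and of these computations. Their classification of rank $3$ representations into thirty strata is replaced by one identity, valid in every rank, which follows from Poincar\'e duality and the $q$-binomial theorem. We correct one term in their rank $3$ formulas, and obtain a recursion for the $E$-polynomials of the $GL_n(\C)$-character varieties of oriented surfaces for all $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finitely generated group, let $G$ be $GL_n$ or $SL_n$, and let
\[
\Rep(\Gamma,G(\C))=\Hom(\Gamma,G(\C))/\!/G(\C)
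\]
be the character variety. Write $A_{GL_n}(q)$ for the number of isomorphism classes of reductive (that is, semisimple) $n$-dimensional representations of $\Gamma$ over $\F_q$, and $A_{SL_n}(q)$ for the number of these with trivial determinant. Extending the method of Hausel and Rodriguez-Villegas \cite{harv} to singular varieties, Baraglia and Hekmati proved the following.

\begin{theorem}[{\cite[Theorem 1.1]{bahe}}]\label{thmcount}
Let $A\in\C[t]$ and $N\ge1$. If $A_G(q)=A(q)$ for all prime powers $q\equiv1\pmod N$, then the $E$-polynomial of $\Rep(\Gamma,G(\C))$ is $A(q)$, where $q=uv$.
\end{theorem}

Their proof uses Seshadri's geometric invariant theory over $\Z$, a description of orbit closures in characteristic $p$, and Galois descent for each irreducible summand. The proof in \textsection\ref{secpoints} needs invariant theory only over $\C$, and its descent step is a single application of Lang's theorem. The ingredients are all classical.

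The larger simplification is in the computation of $A_G(q)$ for surface groups. Character theory gives the number of all homomorphisms $\Gamma\to G(\F_q)$, and the difficulty is to extract the number of reductive ones. In \cite{bahe} this is done by listing every type of representation together with its automorphism group. There are six types in rank $2$ and thirty in rank $3$. We know of no other derivation in rank $3$; see \cite{fnz} for work that takes these computations as input, and \cite{zam} for a recent survey. We replace the list by an identity.

For an irreducible representation $S$ over $\F_q$, let $q_S$ be the order of the finite field $\End(S)$. Put $(Q)_m=(1-Q)(1-Q^2)\cdots(1-Q^m)$, and define $z_n$ and $f_n$ by
\[
z_n=\frac{|\Hom(\Gamma,GL_n(\F_q))|}{|GL_n(\F_q)|},\qquad
\sum_{n\ge0}f_nt^n=\prod_S\sum_{m\ge0}\frac{t^{m\dim S}}{(q_S)_m}.
\]

\begin{theorem}\label{thmidentity}
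Let $\Gamma$ be the fundamental group of a closed connected surface $\Sigma$, and let $w=q^{-\chi(\Sigma)}$. Then
\begin{equation}\label{equidentity}
\Big(\sum_{n\ge0}w^{-\binom n2}z_nt^n\Big)^{-1}
=\sum_\lambda t^{|\lambda|}\prod_{i\ge1}w^{-\binom{\lambda_i}2}f_{\lambda_i-\lambda_{i+1}},
\end{equation}
where $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ runs over all partitions.
\end{theorem}

A version that records determinants, Theorem \ref{thmtwisted}, handles $SL_n$ at the same time.

The closest earlier work is that of Reineke \cite{rei} and Mozgovoy and Reineke \cite{more1,more2} on quivers and free groups. The series $\sum f_nt^n$, the M\"obius inversion in Lemma \ref{lemmobius} and the expansion (\ref{equlogs}) come from there. Their argument needs $\Ext^2$ to vanish, which fails for closed surfaces. The additional step here is Lemma \ref{lemrec}: duality turns $\Ext^2$ into a space of homomorphisms, and sorting these by their kernels gives a recursion that can be solved. The shape of (\ref{equidentity}) was suggested by Hua's formula \cite{hua} and by the point count of nilpotent quiver varieties in \cite{bsv}. A related and much deeper link between the stack of representations and the \emph{intersection} cohomology of the character variety is proved in \cite{dhs}. Our proofs do not use these last three papers.

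\subsection{Computations}
Each formula below is an $E$-polynomial. It is also the value of $A_G(q)$ for $q\equiv1\pmod{12}$. Throughout, $e=-\chi(\Sigma)$. Set
\begin{align*}
P_2&=(q^3-q)^e+(q^2-1)^e+\tfrac{q-2}2(q^2-q)^e+\tfrac q2(q^2+q)^e,\\
P_3&=(q^8-q^6-q^5+q^3)^e+(q^6-q^5-q^3+q^2)^e+(q^5-q^3-q^2+1)^e\\
&\quad+(q-2)(q^6-q^5-q^4+q^3)^e+(q-2)(q^5-q^4-q^3+q^2)^e+\tfrac{q^2-q}2(q^5-q^3)^e\\
&\quad+\tfrac{(q-2)(q-3)}6(q^5-2q^4+q^3)^e+\tfrac{q^2+q}3(q^5+q^4+q^3)^e.
\end{align*}

\begin{theorem}[Oriented surfaces, $n=2,3$]\label{thmor}
Let $\Sigma$ be oriented of genus $g\ge1$, so that $e=2g-2$. Then:
\begin{align*}
\frac{A_{GL_2}(q)}{(q-1)^{2g}}&=P_2+\big(\tfrac q2-q^e\big)(q-1)^{e+1}+\tfrac q2(q+1)^{e+1}-q^e,\\
A_{SL_2}(q)&=\frac{A_{GL_2}(q)}{(q-1)^{2g}}+(2^{2g}-1)\,q^e\big(\tfrac12(q+1)^e+\tfrac12(q-1)^e-1\big),\\
\frac{A_{GL_3}(q)}{(q-1)^{2g}}&=P_3+(q-2q^{2e})(q-1)^{e+1}P_2\\
&\quad+\tfrac{q^2+q}3(q^2+q+1)^{e+1}+\tfrac{q^2-q}2(q^2-1)^{e+1}-q^{3e}\\
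&\quad+\big(\tfrac{q^2+q}6+q^{3e}-q^{e+1}\big)(q-1)^{2e+2}+(q^{2e}-q^{e+1})(q-1)^{e+1},\\
A_{SL_3}(q)&=\frac{A_{GL_3}(q)}{(q-1)^{2g}}+(3^{2g}-1)\,q^{3e}\big(\tfrac23(q^2+q+1)^e+\tfrac13(q-1)^{2e}-1\big).
\end{align*}
\end{theorem}

The rank $2$ formulas are those of \cite[Theorem 1.3]{bahe}; the $SL_2$ case goes back to \cite{lmn,mamu1,mamu2}. The rank $3$ formulas are those of \cite[Theorem 1.7]{bahe} \emph{with one correction}. In place of our term $(q^{2e}-q^{e+1})(q-1)^{e+1}$, both formulas there end with
\begin{equation}\label{equprinted}
(q^{2e-2}-q^e-q^{e-2})(q-1)^{e+2}+(q^e-1)(q^{e-2}+q^{e+1}-2)(q-1)^e.
\end{equation}
The two expressions agree for $g=1$ but not for $g\ge2$, so the printed formulas are incorrect in that range. The cause is a slip in the final simplification, and the strata of \cite{bahe} do sum to our term (Remark \ref{remslip}). Both expressions vanish at $q=1$, so the Euler characteristic $2\cdot3^{4g-3}-7\cdot3^{2g-2}$ found there for $SL_3(\C)$ and $g\ge2$ is unaffected.

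\begin{theorem}[Non-orientable surfaces, $n=2$]\label{thmnonor}
Let $\Sigma$ be the connected sum of $k\ge1$ real projective planes, so that $e=k-2$. Then:
\begin{align*}
\frac{A_{GL_2}(q)}{(q-1)^{k-1}}&=2(q^3-q)^e+2(q^2-1)^e+\tfrac{q-1}2\big((q^2+q)^e+(q^2-q)^e\big)\\
&\quad+(2q-4q^e)(q-1)^e+q(q+1)^e-2q^e,\\
A_{SL_2}(q)&=(q^3-q)^e+(q^2-1)^e-3(q^2-q)^e+q\big((q+1)^e+(q-1)^e\big)\\
&\quad+\begin{cases}
\big(\tfrac{q-1}2+2^{k-1}\big)\big((q^2+q)^e+(q^2-q)^e\big)-2^kq^e&\text{if $k$ is even,}\\
2^{k-1}\big((q^2-q)^e-(q^2+q)^e\big)&\text{if $k$ is odd.}
\end{cases}
\end{align*}
\end{theorem}

This agrees with \cite[Theorem 1.4]{bahe}. We do not revisit the examples of free groups and torus knot groups in that paper.

For the last statement, let $\Exp\phi(q,t)=\exp\sum_{r\ge1}\phi(q^r,t^r)/r$, and let $\Log$ be its inverse.

\begin{theorem}[Oriented surfaces, all $n$]\label{thmall}
Let $\Sigma$ be oriented of genus $g\ge1$. The numbers $f_n$, which (\ref{equidentity}) determines recursively from the $z_n$, are rational functions of $q$, and
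\[
\sum_{n\ge0}A_{GL_n}(q)t^n=\Exp\Big((1-q)\Log\sum_{n\ge0}f_nt^n\Big).
\]
Each $A_{GL_n}(q)$ is a polynomial, and is the $E$-polynomial of $\Rep(\Gamma,GL_n(\C))$.
\end{theorem}

This is the analogue for closed surfaces of the formula for free groups in \cite[Theorem 1.2]{more2}. We have not found it, or Theorem \ref{thmidentity}, in the literature.

\subsection{Structure of paper}
Theorem \ref{thmcount} is proved in \textsection\ref{secpoints}. In \textsection\ref{seccount} we prove the identity and expand it to third order. The character degrees we need are recalled in \textsection\ref{sechoms}, and \textsection\ref{seccomp} deduces Theorems \ref{thmor}--\ref{thmall}.

\section{$\F_q$-points and the theorem of Katz}\label{secpoints}

The $E$-polynomial of a complex variety is $\sum(-1)^ih_c^{a,b,i}u^av^b$, where the $h_c^{a,b,i}$ are the mixed Hodge numbers of its compactly supported cohomology.

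\begin{theorem}[Katz {\cite[Appendix]{harv}}]\label{thmkatz}
Let $R\subset\C$ be a finitely generated ring, $Y$ a separated $R$-scheme of finite type, and $A\in\C[t]$. If $|Y(\F_q)|=A(q)$ for every homomorphism $R\to\F_q$ to a finite field, then $Y_\C$ has $E$-polynomial $A(uv)$.
\end{theorem}

Let $X=\Spec\mathcal O$ be the affine $\Z$-scheme of finite type with $X(K)=\Hom(\Gamma,G(K))$. For $\gamma\in\Gamma$, let $\tau_\gamma\in\mathcal O$ be the function $\rho\mapsto\operatorname{tr}\rho(\gamma)$. We use two facts from complex invariant theory. First, the quotient map $X_\C\to\Rep(\Gamma,G(\C))$ is surjective. Second, $(\mathcal O\otimes\C)^{G(\C)}$ is generated by finitely many $\tau_\gamma$. Indeed, the conjugation invariants of a tuple of matrices are generated by finitely many traces of words \cite{pro}. Evaluation on generators of $\Gamma$ and their inverses makes $X_\C$ a closed subscheme of a space of such tuples, and in characteristic zero invariants lift from closed invariant subschemes.

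We also need the following form of the Brauer--Nesbitt theorem.

\begin{lemma}\label{lemtrace}
Over a field $K$ of characteristic $p>n$, two reductive $n$-dimensional representations $V,W$ of $\Gamma$ with the same traces are isomorphic.
\end{lemma}
\begin{proof}
The image of $K\Gamma$ in $\End_K(V\oplus W)$ is a semisimple algebra. So for each irreducible $S$, some element of $K\Gamma$ acts on both $V$ and $W$ as the projection onto the $S$-isotypic component. Taking its trace shows that these two components have the same dimension modulo $p$, hence the same dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcount}]
Choose a finite set $D\subset\Gamma$ such that the $\tau_\gamma$ with $\gamma\in D$ generate $(\mathcal O\otimes\C)^{G(\C)}$. As $\mathcal O\otimes\mathcal O$ is Noetherian, we may enlarge $D$ so that the ideal generated by all $\tau_\gamma\otimes1-1\otimes\tau_\gamma$ is generated by those with $\gamma\in D$. Let $Y$ be the spectrum of the subring $\Z[\tau_\gamma:\gamma\in D]\subseteq\mathcal O$, and $\pi\colon X\to Y$ the natural map. Then $Y_\C=\Rep(\Gamma,G(\C))$, because $\C$ is flat over $\Z$. Over any field, two points of $X$ have the same image in $Y$ if and only if all their traces agree.

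Since $\pi_\C$ is surjective, the image of $Y\setminus\pi(X)$ in $\Spec\Z$ misses the generic point. It is constructible by Chevalley's theorem, so it is a finite set of primes. Let $M$ be the product of these primes and $n!$. We claim that $|Y(\F_q)|=A_G(q)$ whenever $q$ is coprime to $M$.

By Lemma \ref{lemtrace}, $\pi$ maps the set of classes counted by $A_G(q)$ injectively to $Y(\F_q)$. Conversely, a point $y\in Y(\F_q)$ lifts to some $\rho\in X(\overline\F_q)$. Semisimplification preserves traces and determinants, so we may take $\rho$ reductive. Let $\sigma$ raise matrix entries to the $q$-th power. Then $\sigma\rho$ is also a reductive lift of $y$, so $\sigma\rho=b^{-1}\rho b$ for some $b\in GL_n(\overline\F_q)$ by Lemma \ref{lemtrace}. Lang's theorem \cite{lan} says that every such $b$ has the form $h^{-1}\sigma(h)$ with $h\in GL_n(\overline\F_q)$. Now $h\rho h^{-1}$ is fixed by $\sigma$, and its semisimplification over $\F_q$ maps to $y$. This proves the claim.

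Finally let $R=\Z[\zeta,1/(MN)]$, where $\zeta$ is a primitive $N$-th root of unity. If there is a homomorphism $R\to\F_q$, then $q$ is coprime to $M$. Moreover the image of $\zeta$ has order $N$, since $\prod_{j=1}^{N-1}(1-\zeta^j)=N$ is a unit, and so $q\equiv1\pmod N$. Thus $|Y(\F_q)|=A(q)$, and Theorem \ref{thmkatz} applies to $Y_R$.
\end{proof}

\section{Counting reductive representations}\label{seccount}

From now on $\Gamma=\pi_1(\Sigma)$ for a closed connected surface $\Sigma$, and $w=q^e$. Representations are finite-dimensional over $\F_q$. Sums over representations run over isomorphism classes, of which there are finitely many in each dimension. Let $T=\Hom(\Gamma,\F_q^\times)$, and let $\omega\in T$ be the orientation character.

To record determinants we fix a character $\psi\colon T\to\C^\times$. For $GL_n$, only $\psi=1$ is needed. Give each representation $V$ the weight
\[
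x_V=w^{-\binom{\dim V}2}\,\psi(\det V)\,t^{\dim V},\qquad\text{so that}\qquad x_Ux_V=w^{\dim U\dim V}x_{U\oplus V}.
\]

\subsection{A recursion from duality}
Let $\Inj(U,W)$ be the set of injective morphisms of representations $U\to W$, and define
\[
Z_U=\sum_W\frac{|\Inj(U,W)|}{|\Aut W|}\,x_W\in\C[[t]].
\]
These series are analogous to the moments of a random object in the sense of \cite{sawo}. For $U=0$, the orbit-stabiliser theorem gives
\[
Z_0=\sum_{n\ge0}w^{-\binom n2}z_n(\psi)t^n,\qquad\text{where}\quad z_n(\psi)=\frac1{|GL_n(\F_q)|}\sum_{\rho\in\Hom(\Gamma,GL_n(\F_q))}\psi(\det\rho).
\]

\begin{lemma}\label{lemrec}
We have $Z_U=x_U\sum_{K\subseteq U}Z_{(U/K)\otimes\omega}$, where $K$ runs over all invariant subspaces of $U$.
\end{lemma}
\begin{proof}
We sort injections by their cokernel, as in Riedtmann's formula \cite{rie}. For given $V$ and $W$, consider the exact sequences $0\to U\xrightarrow{i}W\xrightarrow{p}V\to0$. Each injection $i$ with cokernel isomorphic to $V$ occurs in $|\Aut V|$ of them. The group $\Aut W$ acts on these sequences with stabilisers $1+i\Hom(V,U)p$, and its orbits are the classes in $\Ext^1(V,U)$ with middle term $W$. Since $x_W=x_{U\oplus V}$, we obtain
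\[
Z_U=\sum_V\frac{|\Ext^1(V,U)|}{|\Hom(V,U)|}\,\frac{x_{U\oplus V}}{|\Aut V|}.
\]
The local system $V^*\otimes U$ on $\Sigma$ has $H^0=\Hom(V,U)$, $H^1=\Ext^1(V,U)$ and Euler characteristic $-e\dim U\dim V$. By Poincar\'e duality its $H^2$ is dual to $\Hom(U\otimes\omega,V)$. The first fraction above therefore equals $w^{\dim U\dim V}|\Hom(U\otimes\omega,V)|$, and
\[
Z_U=x_U\sum_V\frac{|\Hom(U\otimes\omega,V)|}{|\Aut V|}\,x_V.
\]
A morphism $U\otimes\omega\to V$ with kernel $K\otimes\omega$ is the same as an injection $(U/K)\otimes\omega\to V$. The lemma follows.
\end{proof}

\subsection{Inversion}
For a reductive representation $U=\bigoplus_SS^{m_S}$, set $\mu(U)=\prod_S1/(q_S)_{m_S}$. Define
\[
f_n(\psi)=\sum_{\substack{U\text{ reductive}\\ \dim U=n}}\mu(U)\,\psi(\det U).
\]
Thus $z_n(1)$ and $f_n(1)$ are the numbers $z_n$ and $f_n$ of the introduction.

\begin{lemma}\label{lemmobius}
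We have $\sum_U\mu(U)Z_U=1$, where $U$ runs over the reductive representations.
\end{lemma}
\begin{proof}
It suffices to show that $\sum_U\mu(U)|\Inj(U,W)|=0$ when $W\ne0$. An injection of $U$ lands in the socle $\bigoplus_SS^{n_S}$ of $W$, and amounts to a family of injective linear maps $\F_{q_S}^{m_S}\to\F_{q_S}^{n_S}$. So the sum is a product over $S$. With $Q=q_S$ and $n=n_S$, the $q$-binomial theorem evaluates the factor at $S$:
\[
\sum_{m=0}^n\frac{\prod_{j=0}^{m-1}(Q^n-Q^j)}{(Q)_m}
=\sum_{m=0}^n(-1)^mQ^{\binom m2}\frac{(Q)_n}{(Q)_m(Q)_{n-m}}=\prod_{j=0}^{n-1}(1-Q^j).
\]
This vanishes if $n>0$, and a non-zero $W$ has non-zero socle.
\end{proof}

Theorem \ref{thmidentity} is the case $\psi=1$ of the next result.

\begin{theorem}\label{thmtwisted}
For every character $\psi$ of $T$,
\[
Z_0^{-1}=\sum_\lambda t^{|\lambda|}\prod_{i\ge1}w^{-\binom{\lambda_i}2}\,\psi(\omega)^{(i-1)\lambda_i}\,f_{\lambda_i-\lambda_{i+1}}(\psi^i).
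\]
\end{theorem}
\begin{proof}
Applying Lemma \ref{lemrec} $r$ times expresses $Z_U$ as a sum over chains of invariant subspaces $0=K_0\subseteq K_1\subseteq\dots\subseteq K_r\subseteq U$. The terms with $K_r\ne U$ are divisible by $t^r$. Letting $r\to\infty$ gives
\[
Z_U=Z_0\sum_{K_\bullet}\prod_{i\ge1}x_{(U/K_{i-1})\otimes\omega^{i-1}},
\]
where the sum is over the weakly increasing chains with $K_0=0$ and $K_i=U$ for large $i$.

Now let $U=\bigoplus_SS^{m_S}$ be reductive. A chain in $U$ is a family of flags in the spaces $\F_{q_S}^{m_S}$, and $\F_Q^m$ has $(Q)_m/\prod_i(Q)_{m_i}$ flags with successive quotients of dimensions $m_1,m_2,\dots$. Hence, if $U\cong\bigoplus_iC_i$, there are $\mu(U)^{-1}\prod_i\mu(C_i)$ chains with $K_i/K_{i-1}\cong C_i$ for all $i$. Lemma \ref{lemmobius} becomes
\[
1=Z_0\sum_{C_1,C_2,\dots}\ \prod_{i\ge1}\mu(C_i)\,x_{(C_i\oplus C_{i+1}\oplus\cdots)\otimes\omega^{i-1}},
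\]
summed over all sequences of reductive representations that are eventually zero. Put $\lambda_i=\sum_{j\ge i}\dim C_j$. Since $C_i$ occurs in the first $i$ of the weights, the product equals
\[
t^{|\lambda|}\prod_{i\ge1}w^{-\binom{\lambda_i}2}\,\psi(\omega)^{(i-1)\lambda_i}\,\mu(C_i)\,\psi(\det C_i)^i.
\]
Summing over the $C_i$ of dimension $\lambda_i-\lambda_{i+1}$ completes the proof.
\end{proof}

\subsection{Ranks $2$ and $3$}
Let $a_n(\psi)=\sum_U\psi(\det U)$, summed over the reductive $U$ of dimension $n$. These are the numbers we want. Set $\mathcal A=\sum a_n(\psi)t^n$, $F=\sum f_n(\psi)t^n$ and $y_S=\psi(\det S)t^{\dim S}$. Then $\mathcal A=\prod_S(1-y_S)^{-1}$ and $F=\prod_S\sum_my_S^m/(q_S)_m$, so
\begin{equation}\label{equlogs}
\log\mathcal A=\sum_S\sum_{j\ge1}\frac{y_S^j}j,\qquad\log F=\sum_S\sum_{j\ge1}\frac{y_S^j}{j(1-q_S^j)}.
\end{equation}
The second equation uses Euler's identity $\sum_my^m/(Q)_m=\exp\sum_jy^j/(j(1-Q^j))$, which holds because both sides solve $\phi(Qy)=(1-y)\phi(y)$ with $\phi(0)=1$.

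Let $\Nm\colon\F_{q^r}^\times\to\F_q^\times$ be the norm, and put
\[
c_r(\psi)=\frac1r\Big(1-\frac{q-1}{q^r-1}\Big)\sum_{L\in\Hom(\Gamma,\F_{q^r}^\times)}\psi(\Nm L).
\]
In the next proposition and its proof we omit the argument $\psi$, and write $z_1'=z_1(\psi^2)$ and $z_1''=z_1(\psi^3)$.

\begin{proposition}\label{proplow}
For any $\Sigma$,
\[
a_2=(q-1)\Big(z_2+\big(\tfrac q2-w\big)z_1^2-w\,\psi(\omega)z_1'\Big)+c_2.
\]
If $\Sigma$ is oriented, then
\begin{align*}
a_3=(q-1)\Big(&z_3+(q-2w^2)z_1z_2+\big(\tfrac{q^2+q}6+w^3-qw\big)z_1^3\\
&+(w^2-qw)z_1z_1'-w^3z_1''+z_1c_2\Big)+c_3.
\end{align*}
\end{proposition}
\begin{proof}
By (\ref{equlogs}),
\[
\log(\mathcal AF^{q-1})=\sum_{S,j}\frac{y_S^j}j\Big(1-\frac{q-1}{q_S^j-1}\Big).
\]
The terms with $q_S^j=q$ vanish, so there is no linear term. In prime degree $r$ two kinds of term remain, both with $q_S^j=q^r$. In the first, $j=r$ and $S=L\in T$, so that $(\det S)^r=\Nm L$. In the second, $j=1$ and $S$ is a line over $\End(S)\cong\F_{q^r}$. Such an $S$ corresponds to $r$ conjugate homomorphisms $L\colon\Gamma\to\F_{q^r}^\times$ lying outside $T$, and $\det S=\Nm L$. The coefficient of $t^r$ is therefore $c_r$. Thus $\mathcal A\equiv F^{1-q}(1+c_2t^2+c_3t^3)$ modulo $t^4$, that is,
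\[
a_2=(q-1)\big(-f_2+\tfrac q2f_1^2\big)+c_2,\qquad
a_3=(q-1)\big(-f_3+qf_1f_2-\tfrac{q^2+q}6f_1^3-f_1c_2\big)+c_3.
\]
Now compare the coefficients of $t$, $t^2$ and $t^3$ in Theorem \ref{thmtwisted}, with $\omega=1$ in the last case:
\begin{align*}
-z_1&=f_1,\\
z_1^2-w^{-1}z_2&=w^{-1}f_2-\psi(\omega)z_1',\\
-z_1^3+2w^{-1}z_1z_2-w^{-3}z_3&=w^{-3}f_3+w^{-1}z_1z_1'-z_1''.
\end{align*}
Solving for $f_1,f_2,f_3$ and substituting gives the result.
\end{proof}

\section{Counting homomorphisms}\label{sechoms}

Assume $q\equiv1\pmod{12}$, and let $h_G=|\Hom(\Gamma,G(\F_q))|/|G(\F_q)|$. As in \cite{harv,bahe}, we find $h_G$ from the classical formulas of Frobenius and Frobenius--Schur (see \cite[\textsection2.3]{harv} and \cite{frsc}):
\[
h_G=\sum_\chi\Big(\frac{|G(\F_q)|}{\chi(1)}\Big)^e\quad(\Sigma\text{ oriented}),\qquad
h_G=\sum_\chi\nu(\chi)^k\Big(\frac{|G(\F_q)|}{\chi(1)}\Big)^e\quad(\Sigma=\#^k\mathbb{RP}^2).
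\]
Here $\chi$ runs over the irreducible complex characters of $G(\F_q)$, and $\nu(\chi)$ is the Frobenius--Schur indicator. The tables below give the number of $\chi$ with each value of $d=|SL_n(\F_q)|/\chi(1)$. They are read from the character tables in \cite[Chapter 15]{dimi} for $n=2$ and in \cite{ste,sifr} for $n=3$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|l|cccccc|}
\hline
d&q^3-q&q^2-1&q^2-q&q^2+q&2(q^2-q)&2(q^2+q)\\
\hline
GL_2,\text{ all }\chi&q-1&q-1&\frac{(q-1)(q-2)}2&\frac{q(q-1)}2&0&0\\
GL_2,\ \chi\text{ real-valued}&2&2&\frac{q-1}2&\frac{q-1}2&0&0\\
SL_2,\ \chi(-1)>0&1&1&\frac{q-5}4&\frac{q-1}4&2&0\\
SL_2,\ \chi(-1)<0&0&0&\frac{q-1}4&\frac{q-1}4&0&2\\
\hline
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|}
\hline
d&GL_3,\text{ number divided by }q-1&SL_3\\
\hline
q^8-q^6-q^5+q^3&1&1\\
q^6-q^5-q^3+q^2&1&1\\
q^5-q^3-q^2+1&1&1\\
q^6-q^5-q^4+q^3&q-2&q-2\\
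q^5-q^4-q^3+q^2&q-2&q-2\\
q^5-q^3&(q^2-q)/2&(q^2-q)/2\\
q^3(q-1)^2&(q-2)(q-3)/6&(q-1)(q-4)/6\\
q^3(q^2+q+1)&(q^2+q)/3&(q-1)(q+2)/3\\
3q^3(q-1)^2&0&3\\
3q^3(q^2+q+1)&0&6\\
\hline
\end{array}
\]
For oriented $\Sigma$ we obtain $h_{GL_n}=(q-1)^{e+1}P_n$ for $n=2,3$, and
\begin{equation}\label{equhsl}
\begin{aligned}
h_{SL_2}-P_2&=(2^{2g}-1)\,q^e\big(\tfrac12(q+1)^e+\tfrac12(q-1)^e\big),\\
h_{SL_3}-P_3&=(3^{2g}-1)\,q^{3e}\big(\tfrac23(q^2+q+1)^e+\tfrac13(q-1)^{2e}\big).
\end{aligned}
\end{equation}

The indicators in rank $2$ follow from a standard count. Recall that $\nu(\chi)=\pm1$ if $\chi$ is real-valued, that $\nu(\chi)=0$ otherwise, and that $\sum_\chi\nu(\chi)\chi(b)$ is the number of square roots of $b$. In $GL_2(\F_q)$ the identity has $q^2+q+2$ square roots. This is also the sum of the degrees of the real-valued characters, so these all have $\nu=1$. In $SL_2(\F_q)$ the element $-1$ has $q^2+q$ square roots. This is the sum of all the degrees, so $\nu(\chi)=\chi(-1)/\chi(1)$. For non-orientable $\Sigma$ we therefore have
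\begin{equation}\label{equhnon}
\begin{aligned}
\frac{h_{GL_2}}{(q-1)^e}&=2(q^3-q)^e+2(q^2-1)^e+\tfrac{q-1}2\big((q^2-q)^e+(q^2+q)^e\big),\\
h_{SL_2}&=(q^3-q)^e+(q^2-1)^e+(2^{k-1}-1)(q^2-q)^e+(-1)^k2^{k-1}(q^2+q)^e\\
&\quad+\big(1+(-1)^k\big)\tfrac{q-1}4\big((q^2-q)^e+(q^2+q)^e\big).
\end{aligned}
\end{equation}

\section{Computation of the $E$-polynomials}\label{seccomp}

Setting $\psi=1$ counts all representations, while averaging over $\psi$ selects those with trivial determinant. Thus
\[
A_{GL_n}(q)=a_n(1),\quad h_{GL_n}=z_n(1),\quad
A_{SL_n}(q)=\frac1{|T|}\sum_\psi a_n(\psi),\quad h_{SL_n}=\frac{q-1}{|T|}\sum_\psi z_n(\psi).
\]
Note also that $(q-1)z_1(\psi)=\sum_{L\in T}\psi(L)$ equals $|T|$ for $\psi=1$ and vanishes otherwise. By Theorem \ref{thmcount}, it is enough to prove the formulas of Theorems \ref{thmor} and \ref{thmnonor} as counts for $q\equiv1\pmod{12}$.

\subsection{Oriented surfaces}
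\begin{proof}[Proof of Theorem \ref{thmor}]
The abelianisation of $\Gamma$ is $\Z^{2g}$, so $|T|=(q-1)^{2g}$ and
\[
z_1(1)=(q-1)^{e+1},\qquad\frac{c_2(1)}{|T|}=\frac q2(q+1)^{e+1},\qquad\frac{c_3(1)}{|T|}=\frac{q^2+q}3(q^2+q+1)^{e+1}.
\]
Also $z_n(1)=(q-1)^{e+1}P_n$ for $n=2,3$. Proposition \ref{proplow} with $\psi=1$, divided by $|T|$, now gives the formulas for $GL_2$ and $GL_3$ term by term.

Let $\psi\ne1$. Then $z_1(\psi)=0$. Moreover $c_r(\psi)=0$, since $L\mapsto\Nm L$ is a surjective homomorphism onto $T$. For $n=2,3$, Proposition \ref{proplow} reduces to
\[
a_n(\psi)=(q-1)z_n(\psi)-w^{\binom n2}(q-1)z_1(\psi^n).
\]
Exactly $n^{2g}-1$ non-trivial characters satisfy $\psi^n=1$. Averaging over all $\psi$ gives
\[
A_{SL_n}(q)=\frac{A_{GL_n}(q)}{(q-1)^{2g}}+(h_{SL_n}-P_n)-(n^{2g}-1)w^{\binom n2},
\]
and (\ref{equhsl}) completes the proof.
\end{proof}

\begin{remark}\label{remslip}
The correction can be confirmed inside \cite[\textsection7.1]{bahe}, independently of our argument. Write $[j]=(q^j-1)/(q-1)$. After equation (7.1) of that paper is substituted into the display preceding it, the terms linear in $m_{q-1}=(q-1)^{2g}$ have total coefficient
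\begin{multline*}
\frac{1+(3q-2)[e]-[e+2]}{q(q-1)}+(w+1)[e]\Big(3[e]-\frac2q[e+2]\Big)\\
-\Big(qw+\frac2{q+1}\Big)[e][e-1]+\frac{w^2-1}{q^2-1}-\frac{w(q-2w^2)}{q-1}.
\end{multline*}
This equals $(w^2-qw)/(q-1)$, in agreement with Theorem \ref{thmor}. The next display in \cite{bahe} records a different coefficient, which leads to (\ref{equprinted}). For example, when $g=2$ the sum above is $q^3$, whereas the recorded coefficient is $q^3+2q^2+2q$.
\end{remark}

\subsection{Non-orientable surfaces}
\begin{proof}[Proof of Theorem \ref{thmnonor}]
Here $\Gamma=\langle\gamma_1,\dots,\gamma_k\mid\gamma_1^2\cdots\gamma_k^2\rangle$ and $\omega(\gamma_i)=-1$. There are $2j^{e+1}$ homomorphisms from $\Gamma$ to a cyclic group of even order $j$. Hence $z_1(1)=2(q-1)^e$ and $c_2(1)=q(q+1)^e(q-1)^{e+1}$, and Proposition \ref{proplow} gives
\[
\frac{A_{GL_2}(q)}{(q-1)^{e+1}}=\frac{h_{GL_2}}{(q-1)^e}+(2q-4w)(q-1)^e-2w+q(q+1)^e.
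\]
Next we average over $\psi$. The average of $(q-1)z_1(\psi)^2$ is $z_1(1)$. The average of $c_2(\psi)$ is $q(q+1)^e$, because the kernel of the norm is cyclic of order $q+1$. The average of $(q-1)\psi(\omega)z_1(\psi^2)=\sum_{L\in T}\psi(\omega L^2)$ is the number $\delta$ of $L\in T$ with $L^2=\omega$. Such an $L$ sends each $\gamma_i$ to one of the two square roots of $-1$, so $\delta=2^k$ for even $k$ and $\delta=0$ for odd $k$. Therefore
\[
A_{SL_2}(q)=h_{SL_2}+(q-2w)(q-1)^e-\delta w+q(q+1)^e.
\]
Substituting (\ref{equhnon}) gives the stated formulas. They are visibly polynomials for $k\ge2$, and for $k=1$ they reduce to the constants $3$ and $2$.
\end{proof}

\subsection{Higher rank}
\begin{proof}[Proof of Theorem \ref{thmall}]
Take $\psi=1$, and let $q$ be any prime power. Each $z_n$ is given by an explicit element of $\mathbb Q(q)$ \cite[\textsection3.8]{harv}. The coefficient of $t^n$ on the right of (\ref{equidentity}) is $w^{-\binom n2}f_n$ plus terms in $f_1,\dots,f_{n-1}$, so each $f_n$ also lies in $\mathbb Q(q)$.

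We finish as in \cite{more1}. Let $s_d(q)$ be the number of absolutely irreducible representations of dimension $d$ over $\F_q$. An irreducible $S$ with $q_S=q^l$ and $l\mid r$ splits over $\F_{q^r}$ into $l$ distinct absolutely irreducible representations of equal dimension. Every absolutely irreducible representation over $\F_{q^r}$ arises from exactly one such $S$. Grouping the terms of (\ref{equlogs}) by $r=lj$ gives
\[
\log\mathcal A=\sum_{d,r\ge1}\frac{s_d(q^r)}r\,t^{dr},\qquad\log F=\sum_{d,r\ge1}\frac{s_d(q^r)}{r(1-q^r)}\,t^{dr}.
\]
By induction on $d$, the second equation shows that $s_d\in\mathbb Q(q)$. It then says that $\sum_ds_dt^d=(1-q)\Log F$, while the first says that $\mathcal A=\Exp\sum_ds_dt^d$. This is the stated formula. An element of $\mathbb Q(q)$ that takes integer values at infinitely many integers is a polynomial, so Theorem \ref{thmcount} applies to $A_{GL_n}(q)$.
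\end{proof}

\begin{thebibliography}{99}
\bibitem{bahe}D. Baraglia, P. Hekmati, Arithmetic of singular character varieties and their $E$-polynomials, arXiv:1602.06996 (2016). Statement numbers and quoted formulas refer to the arXiv text.
\bibitem{bsv}T. Bozec, O. Schiffmann, E. Vasserot, On the number of points of nilpotent quiver varieties over finite fields, arXiv:1701.01797 (2017).
\bibitem{dhs}B. Davison, L. Hennecart, S. Schlegel Mejia, BPS algebras and generalised Kac--Moody algebras from 2-Calabi--Yau categories, arXiv:2303.12592 (2023).
\bibitem{dimi}F. Digne, J. Michel, {\em Representations of finite groups of Lie type}. London Math. Soc. Student Texts {\bf 21}, Cambridge University Press (1991).
\bibitem{fnz}C. Florentino, A. Nozad, A. Zamora, Generating series for the $E$-polynomials of $GL(n,\C)$-character varieties, arXiv:1902.06837 (2019).
\bibitem{frsc}G. Frobenius, I. Schur, \"Uber die reellen Darstellungen der endlichen Gruppen. {\em Sitzungsber. Preuss. Akad. Wiss.} (1906), 186--208.
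\bibitem{harv}T. Hausel, F. Rodriguez-Villegas, Mixed Hodge polynomials of character varieties, with an appendix by N. M. Katz. {\em Invent. Math.} {\bf 174} (2008), 555--624.
\bibitem{hua}J. Hua, Counting representations of quivers over finite fields. {\em J. Algebra} {\bf 226} (2000), 1011--1033.
\bibitem{lan}S. Lang, Algebraic groups over finite fields. {\em Amer. J. Math.} {\bf 78} (1956), 555--563.
\bibitem{lmn}M. Logares, V. Mu\~noz, P. E. Newstead, Hodge polynomials of $SL(2,\C)$-character varieties for curves of small genus. {\em Rev. Mat. Complut.} {\bf 26} (2013), 635--703.
\bibitem{mamu1}J. Mart\'inez, V. Mu\~noz, $E$-polynomials of $SL(2,\C)$-character varieties of complex curves of genus 3. {\em Osaka J. Math.} {\bf 53} (2016), 645--681.
\bibitem{mamu2}J. Mart\'inez, V. Mu\~noz, $E$-polynomials of the $SL(2,\C)$-character varieties of surface groups, arXiv:1407.6975 (2014).
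\bibitem{more1}S. Mozgovoy, M. Reineke, On the number of stable quiver representations over finite fields, arXiv:0708.1259 (2007).
\bibitem{more2}S. Mozgovoy, M. Reineke, Arithmetic of character varieties of free groups. {\em Internat. J. Math.} {\bf 26} (2015), 1550100.
\bibitem{pro}C. Procesi, The invariant theory of $n\times n$ matrices. {\em Advances in Math.} {\bf 19} (1976), 306--381.
\bibitem{rei}M. Reineke, Counting rational points of quiver moduli, arXiv:math/0505389 (2005).
\bibitem{rie}C. Riedtmann, Lie algebras generated by indecomposables. {\em J. Algebra} {\bf 170} (1994), 526--546.
\bibitem{sawo}W. Sawin, M. M. Wood, The moment problem for random objects in a category, arXiv:2210.06279 (2022).
\bibitem{sifr}W. A. Simpson, J. S. Frame, The character tables for $SL(3,q)$, $SU(3,q^2)$, $PSL(3,q)$, $PSU(3,q^2)$. {\em Canad. J. Math.} {\bf 25} (1973), 486--494.
\bibitem{ste}R. Steinberg, The representations of $GL(3,q)$, $GL(4,q)$, $PGL(3,q)$, and $PGL(4,q)$. {\em Canad. J. Math.} {\bf 3} (1951), 225--235.
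\bibitem{zam}A. Zamora, $e$-polynomials of character varieties, arXiv:2606.26767 (2026).
\end{thebibliography}

\end{document}
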